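# Hidden order in gapped quantum Hall states: flux attachment, exact exponents and dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girvin and MacDonald found that attaching flux quanta to the particles of a Laughlin state produces algebraic off-diagonal long-range order, and proposed that this is a general feature of quantum Hall states. For an arbitrary periodic gapped ground state of a charge-conserving lattice system in the plane, we establish 1) the large-distance asymptotics of the Girvin–MacDonald correlator, with an exponent given by the quantum weight, 2) a necessary and sufficient condition for the amplitude to be nonzero, satisfied by all invertible states, and 3) upper and lower power-law bounds for fully dephased quantum Hall states.

## 1. Introduction and statement of results

Quantum Hall states have no local order parameter, but they are believed to have a hidden one. It is most easily seen in the Laughlin wave function $\prod_{j<k}(z_j-z_k)^m\prod_j e^{-|z_j|^2/4}$, whose one-body density matrix $\langle\psi^*(a)\psi(b)\rangle$ has Gaussian decay. In 1987, Girvin and MacDonald [6] attached $m$ flux quanta to the displaced particle and deduced from plasma screening that

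$$
\Big|\Big\langle\psi^*(a)\prod_j e^{im\arg\frac{z_j-a}{z_j-b}}\,\psi(b)\Big\rangle\Big|\sim C|a-b|^{-m/2}.\tag{1.1}
$$

They proposed this algebraic order as a characteristic of the quantum Hall effect itself, and it became the basis of composite boson theory [20, 26].

The proposal is supported by effective field theory [9] and by numerics, both in the lowest Landau level [8, 21] and on lattices [18, 19]. For $m=1$, the left-hand side of (1.1) reduces to a two-point moment of the Ginibre characteristic polynomial, whose asymptotics are known [3]. We are not aware of a proof for any state that is not described by an explicit Coulomb gas. The aim of this paper is to derive the hidden order of lattice systems from the spectral gap.

Let $\Gamma\subset\mathbb R^2\cong\mathbb C$ be a locally finite set of sites, invariant under a lattice $\mathcal L$ with fundamental cell $\mathcal C$, and with $0\notin\Gamma$. The sites carry either finite-dimensional spins or finitely many fermion modes. We write $\mathcal A(X)$ for the operators supported in $X$, $\mathcal A$ for the quasi-local $C^*$-algebra, and $A_a$ for the translate of $A$ by $a\in\mathcal L$. For spins, every operator counts as even.

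**Assumptions 1.1.** The following objects are $\mathcal L$-periodic.

1. The charges $Q_z\in\mathcal A(\{z\})$ are even, self-adjoint and have integer spectrum.
2. The Hamiltonian terms $H_z$ are even, self-adjoint and *neutral*, that is, invariant under the gauge rotations generated by $\sum_wQ_w$. For every $r$, $H_z$ is within $Ce^{-cr}$ of an operator supported in the disk of radius $r$ about $z$.
3. The state $\omega$ is even and gauge invariant, and there is $\Delta>0$ such that, for all local $A$,
$$\sum_z\omega(A^*[H_z,A])\ge\Delta\big(\omega(A^*A)-|\omega(A)|^2\big).$$

We work in the GNS representation $(\mathcal H,\Omega)$ of $\omega$. There the Hamiltonian satisfies $H\Omega=0$ and $H\ge\Delta$ on $\Omega^\perp$, so the representation is irreducible [4, Section 5.3.3]. A local operator has *charge* $p$ if $\sum_z[Q_z,A]=pA$. It is *homogeneous* if it has a definite charge and parity.

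Two quantities govern the asymptotics. The first is the Hall conductance $\nu$ in units of $e^2/h$, see (2.7). For free fermions it is the Chern number. The second is the quantum weight

$$
g_{ij}=-\frac1{2|\mathcal C|}\sum_{z\in\Gamma\cap\mathcal C}\sum_{w\in\Gamma}(z-w)_i(z-w)_j\operatorname{Cov}(Q_z,Q_w),\tag{1.2}
$$

where $\operatorname{Cov}(A,B)=\omega(AB)-\omega(A)\omega(B)$. We set $\eta=\pi\operatorname{tr}g$ and let $g_0$ be the traceless part of $g$.

Write $Q(f)=\sum_zf(z)(Q_z-\omega(Q_z))$. Fix a smooth radial function $\chi$ with $\chi=1$ on $|z|\le1$ and $\chi=0$ on $|z|\ge2$, and put $\chi_r=\chi(\cdot/r)$. For $a,b\in\mathcal L$, the flux attachment operator is

$$
U_{ab}=\lim_{L\to\infty}e^{iQ(\theta)},\qquad\theta(z)=\chi_L(z-a)\,\vartheta(z),\qquad\vartheta(z)=\arg\frac{z-a}{z-b}.\tag{1.3}
$$

Here $\arg$ takes values in $(-\pi,\pi]$. The limit exists strongly, see Section 2.3.

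Finally, let $\gamma$ be the automorphism of $\mathcal A$ that inserts one flux quantum quasi-adiabatically at the origin, see Section 3.1. We call $q\in\mathbb Z$ *trivial* if $\omega\circ\gamma^q$ is given by a vector in $\mathcal H$. This means that $q$ flux quanta create an excitation in the vacuum sector.

**Theorem 1.2 (Asymptotics of the Girvin–MacDonald correlator).** *Suppose that Assumptions 1.1 hold, and let $q$ be a nonzero integer. There is a seminorm $F_q$ on the local operators such that, for all homogeneous local $A$ and $B$,*

$$
\big|\omega(A_aU_{ab}^qB_b^*)\big|=\big(F_q(A)F_q(B)+o(1)\big)\,e^{\pi q^2\,\mathbf n\cdot g_0\mathbf n}\,R^{-q^2\eta}\tag{1.4}
$$

*as $R=|a-b|\to\infty$, where $\mathbf n=(a-b)/R$. Moreover:*

1. *If $q$ is trivial, then $q\nu\in\mathbb Z$ and there are homogeneous operators $A$ with $F_q(A)>0$. All of them have charge $q\nu$.*
2. *If $q$ is not trivial, then $F_q\equiv0$.*

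**Remark 1.** The trivial integers form a subgroup of $\mathbb Z$, which is $\{0\}$ only if the states $\omega\circ\gamma^n$ are pairwise inequivalent. Hence the hidden order is present, for some $q$, whenever flux insertion generates only finitely many anyon types. For finiteness hypotheses of this kind, see [2].

**Remark 2.** Since $F_q$ is a seminorm, the amplitude in part 1 is positive for all local operators of suitable charge and parity outside a proper subspace. We do not decide whether a prescribed operator lies in that subspace. Continuum models are not covered.

A state $\omega$ is *invertible* if, for some even pure state $\omega'$ of a second system on $\Gamma$, a finite-time quasi-local evolution turns $\omega\otimes\omega'$ into a pure product state [11]. In this case no hypothesis on the flux is needed.

**Corollary 1.3 (Integer quantum Hall states).** *If $\omega$ is invertible, then there is a local operator $A$ of charge $\nu$ such that $|\omega(A_aU_{ab}A_b^*)|\asymp R^{-\eta}$ as $R\to\infty$.*

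*Proof.* By Lemma 3.3, $q=1$ is trivial. ∎

Every periodic free-fermion insulator with exponentially decaying hopping is invertible. Indeed, if $P$ is its Fermi projection and $\sigma_2$ is the second Pauli matrix, the one-body generator $(1-P)\otimes\sigma_2$ rotates $P\oplus(1-P)$ into $1\oplus0$.

**Corollary 1.4 (Matching with the Laughlin exponent).** *Suppose that $\nu=1/m$ and that $q=m$ is trivial. The exponent in (1.4) is at least $m/2$, with equality if and only if $g=\frac{\nu}{4\pi}I$.*

*Proof.* The matrix (2.7) is positive semidefinite and has real part $g$. Hence $\operatorname{tr}g\ge2\sqrt{\det g}\ge|\nu|/2\pi$, which is the bound of Onishi and Fu [17]. ∎

The equality $g=\frac{\nu}{4\pi}I$ is the familiar sum rule for homogeneous states in the lowest Landau level, where the value $m/2$ was observed in [8]. On a lattice, however, the exponent is not a topological invariant. Stacking with an ordinary band insulator leaves $\nu$ unchanged and in general increases $\eta$.

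### 1.1 Dephased states

At each site, fix an orthonormal basis of eigenvectors of charge and parity. Measuring all sites gives a random configuration, whose law $\mu$ is the fully dephased state. For configurations $\xi,\xi'$ on a finite set $X$, put

$$
\mathcal B(\xi,\xi')=\inf_{\Lambda\supset X}\sum_\zeta\sqrt{\mu(\xi\zeta)\,\mu(\xi'\zeta)},\tag{1.5}
$$

where $\Lambda$ is finite and $\zeta$ runs over the configurations on $\Lambda\setminus X$. By Cauchy–Schwarz, the sum decreases as $\Lambda$ grows. These are the fidelity, or Rényi-1, correlators used to define strong-to-weak symmetry breaking [13, 22].

They have been predicted to decay algebraically for quantum Hall states [22, 24, 25]. Sarma [22] proved a lower bound by the ordinary correlator of $\omega$, but that correlator is exponentially small in a gapped state.

Let $C_{p,r}(a,b)$ be the maximum of (1.5) over all $X$ contained in the two disks of radius $r$ about $a$ and $b$, and over all pairs for which $\xi'$ has $p$ more units of charge than $\xi$ near $a$ and $p$ fewer near $b$.

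**Theorem 1.5 (Algebraic order of dephased quantum Hall states).** *Suppose that Assumptions 1.1 hold and that $\nu\ne0$.*

1. *For every integer $p\neq0$ and every $r$, we have $C_{p,r}(a,b)\le R^{-p^2/(4\eta)+o(1)}$ as $R\to\infty$.*
2. *If $q\ne0$ is trivial, there are $r,c>0$ such that $C_{q\nu,r}(a,b)\ge cR^{-q^2\eta}$ for all large $R$.*

*If in addition $\eta=|\nu|/2$ in part 2, the bounds match and $C_{q\nu,r}(a,b)=R^{-q^2|\nu|/2+o(1)}$.*

For fermions with one mode per site, let $C(x,y)$ be the quantity (1.5) for $X=\{x,y\}$ and the move of one particle from $y$ to $x$.

**Corollary 1.6 (Chern insulators).** *Consider a periodic free-fermion insulator with exponentially decaying hopping and nonzero Chern number, and let $\eta_*=2\pi\sqrt{\det g}$. There are $r,c>0$ such that, as $R\to\infty$,*

$$
cR^{-\eta_*}\le\max_{|x-a|\le r,\ |y-b|\le r}C(x,y)\le R^{-1/(4\eta_*)+o(1)}.
$$

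For ideal bands with $|\nu|=1$, such as that of [10], one has $\eta_*=1/2$ and the exponent is exactly $1/2$. When the two bounds differ, we do not determine the exponent.

**Outline.** Section 2 collects the quasi-locality tools. In Section 3 we write $U^q\Omega=V\Psi$. Here $\Psi$ looks like the ground state away from $a$ and $b$, and $V$ is generated by an interaction whose strength is the inverse distance to $\{a,b\}$. The main difficulty is that the gap yields additive errors, while the correlator itself tends to zero. Proposition 4.1 converts these errors into relative ones. Theorem 1.2 is proved in Section 5, and Theorem 1.5 and Corollary 1.6 in Section 6. The appendix evaluates a Dirichlet integral.

## 2. Background from [1, 7, 11, 16]

### 2.1 Quasi-locality

Let $X^r$ be the set of sites within distance $r$ of $X\subset\mathbb R^2$, and let $\langle z\rangle=1+|z|$. Define

$$
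\|A\|_{X,N}=\inf\Big\{\sum_{r=1}^\infty r^N\|A^{(r)}\|:\ A=\sum_rA^{(r)},\ A^{(r)}\in\mathcal A(X^r)\Big\}.
$$

We write $A=\mathcal O_z(\varepsilon)$ if $\|A\|_{\{z\},N}\le C_N\varepsilon$ for every $N$. An exponent $-\infty$ means that the bound holds with every negative exponent. Constants are uniform in the sites and in $a,b,L$.

If $A=\mathcal O_z(\varepsilon)$ and $B=\mathcal O_w(\varepsilon')$, and one of them is even, then

$$
[A,B]=\mathcal O_z(\varepsilon\varepsilon'\langle z-w\rangle^{-\infty}).\tag{2.1}
$$

An *interaction* is a family of even self-adjoint operators $h_z(t)=\mathcal O_z(1)$, continuous in $t$ on a compact interval. It generates an evolution through $\partial_tV_t=ih(t)V_t$, $V_0=1$, where $h=\sum_zh_z$. We put $V_{t,s}=V_tV_s^*$. If the sum diverges, we use $V_t$ only inside conjugations, which are automorphisms of $\mathcal A$. The same convention applies to $e^{iQ(f)}$.

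We use the following consequences of Lieb–Robinson bounds [15, 16].

- If $A\in\mathcal A(X)$, then $V_{t,s}AV_{t,s}^*$ is within $C_N|X|r^{-N}\|A\|$ of $\mathcal A(X^r)$. In particular, evolutions preserve the classes $\mathcal O_z(\varepsilon)$.
- For fixed $A$, the operator $V_{t,s}AV_{t,s}^*$ is norm continuous under termwise convergence of interactions with uniform constants.
- For $\tau_t(A)=e^{itH}Ae^{-itH}$, the constants $C_N$ grow at most polynomially in $t$.

Two evolutions are compared by Duhamel's formula,

$$
V_tAV_t^*-\tilde V_tA\tilde V_t^*=i\int_0^tV_{t,s}\big[h(s)-\tilde h(s),\tilde V_sA\tilde V_s^*\big]V_{t,s}^*\,ds.\tag{2.2}
$$

We also use Kadison's transitivity theorem [5, Theorem 2.8.3]. Given self-adjoint operators in finitely many inequivalent irreducible representations, one self-adjoint element of $\mathcal A$ agrees with them on prescribed finite-dimensional subspaces. The same holds for unitaries.

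### 2.2 Consequences of the gap

The next lemma is an exact form of Hastings' splitting of an operator into positive and negative frequencies [7].

**Lemma 2.1.** *There is a linear map $B\mapsto B^-$ that preserves evenness, neutrality and the classes $\mathcal O_z(\varepsilon)$, and satisfies*

$$
B^-\Omega=0,\qquad\langle\Omega,B\Xi\rangle=\omega(B)\langle\Omega,\Xi\rangle+\langle\Omega,B^-\Xi\rangle\quad(\Xi\in\mathcal H).\tag{2.3}
$$

*Proof.* Let $\mathsf m$ be smooth and real, equal to $1$ on $(-\infty,-\Delta]$ and to $0$ on $[0,\infty)$. Write $\mathsf m(E)/(1+E^2)=\int\varphi(t)e^{itE}dt$. All derivatives of the left-hand side are integrable, so $\varphi(t)=O(\langle t\rangle^{-\infty})$. Set

$$
B^-=\int\varphi(t)\,\tau_t\big(B+[H,[H,B]]\big)\,dt.
$$

Then $B^-\Omega=\mathsf m(H)B\Omega=0$ and $(B^-)^*\Omega=\mathsf m(-H)B^*\Omega=(B-\omega(B))^*\Omega$. ∎

Thus $\operatorname{Cov}(B,A)=\omega([B^-,A])$. For even $B$ this gives the clustering bounds

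$$
\operatorname{Cov}(B,A)=O(\varepsilon\varepsilon'\langle z-w\rangle^{-\infty}),\qquad|\operatorname{Cov}(B,A)|\le C_N|X|^3r^{-N}\|A\|\|B\|.\tag{2.4}
$$

The first applies to operators as in (2.1). The second applies if $B\in\mathcal A(X)$ and $A$ is supported outside $X^r$.

We next recall the dressed charges of [1, 11], based on the filtering in [12, Appendix D]. Fix a real even Schwartz function $\varphi_0$ such that $\int\varphi_0(t)e^{itE}dt$ equals $1$ at $E=0$ and vanishes for $|E|\ge\Delta$. Then $\bar B=\int\varphi_0(t)\tau_t(B)\,dt$ satisfies $\bar B\Omega=\omega(B)\Omega$. With $\varphi_1(t)=-\operatorname{sgn}(t)\int_{|t|}^\infty\varphi_0$, define

$$
k_{zw}=i\int\varphi_1(t)\,\tau_t\big([H_w,Q_z]-[H_z,Q_w]\big)\,dt.
$$

These operators are even, neutral, self-adjoint and $\mathcal O_z(\langle z-w\rangle^{-\infty})$. They satisfy $k_{zw}=-k_{wz}$, $\omega(k_{zw})=0$ and, by integration by parts, $\sum_wk_{zw}=Q_z-\bar Q_z$. Put

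$$
k_z(f)=\frac12\sum_w(f(z)-f(w))k_{zw},\qquad K(f)=\sum_zk_z(f),\qquad\bar Q(f)=\sum_zf(z)(\bar Q_z-\omega(Q_z)).
$$

For bounded $f$ we have $\bar Q(f)=Q(f)-K(f)$ as derivations. The flow of $\bar Q(f)$ preserves $\omega$, since each of its terms annihilates $\Omega$. Moreover,

$$
e^{itQ(f)}e^{-it\bar Q(f)}\quad\text{is generated by the interaction}\quad e^{itQ(f)}k_z(f)e^{-itQ(f)}.\tag{2.5}
$$

For finitely supported $f$,

$$
Q(f)\Omega=K(f)\Omega.\tag{2.6}
$$

### 2.3 Quantum weight and Hall conductance

Let $\mathsf p_z=(k_z(x_1),k_z(x_2))$, where $x_1,x_2$ are the coordinate functions, and define

$$
\mathsf G_{ij}=\frac1{|\mathcal C|}\sum_{z\in\Gamma\cap\mathcal C}\sum_w\omega(\mathsf p_z^i\mathsf p_w^j),\qquad\nu=4\pi\operatorname{Im}\mathsf G_{12}.\tag{2.7}
$$

The matrix $\mathsf G$ is a limit of Gram matrices, hence positive semidefinite. Up to a choice of orientation, the expression for $\nu$ is the translation average of the Kubo formula in [1, 11].

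From now on $S\subset\mathcal L$ has one or two points, and $d=d(z)=\operatorname{dist}(z,S)$. Since $0\notin\Gamma$, $d$ is bounded below on $\Gamma$ by a positive constant.

**Lemma 2.2.** *We have $\operatorname{Re}\mathsf G=g$, and the following hold.*

1. *For smooth compactly supported $f$, we have $\operatorname{Var}Q(f(\cdot/r))=\int\nabla f\cdot g\nabla f+O(1/r)$.*
2. *Let $\mathbf u$ be a real vector field with $|\mathbf u|\le C/d$ and $|\nabla\mathbf u|\le C/d^2$, and let $Y_z=\mathbf u(z)\cdot\mathsf p_z+\mathcal O_z(d^{-2})$ be even. Let $\mathbf u',Y_z'$ be another such pair. For $2\le\rho<\rho'$,*
$$
\sum_{\rho\le d(z)<\rho'}\sum_w\operatorname{Cov}(Y_z,Y_w')=\int_{\rho\le d<\rho'}\Big(\mathbf u\cdot g\mathbf u'+\frac{i\nu}{4\pi}\,\mathbf u\times\mathbf u'\Big)+O(1/\rho).\tag{2.8}
$$
*The pairs with exactly one site in $\{\rho\le d<\rho'\}$ contribute $O(1/\rho)$.*

*Proof.* We first prove both parts with $\operatorname{Re}\mathsf G$ in place of $g$. By (2.4), the inner sum in (2.8) is

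$$
\sum_{i,j}u_i(z)u_j'(z)\sum_w\omega(\mathsf p_z^i\mathsf p_w^j)+O(d^{-3}).
$$

Summing over cells gives the integral. The interior errors total $O(\sum_{d\ge\rho}d^{-3})=O(1/\rho)$. Boundary cells, and pairs that cross a boundary, contribute $O(\rho\cdot\rho^{-2})$.

Part 1 follows in the same way from (2.6), because $f_r=f(\cdot/r)$ satisfies $k_z(f_r)=\nabla f_r(z)\cdot\mathsf p_z+\mathcal O_z(r^{-2}\langle z/r\rangle^{-\infty})$.

Next, $\sum_w\operatorname{Cov}(Q_z,Q_w)=\lim_{r\to\infty}\operatorname{Cov}(Q_z,K(\chi_r))=0$. Therefore

$$
\operatorname{Var}Q(f)=-\frac12\sum_{z,w}(f(z)-f(w))^2\operatorname{Cov}(Q_z,Q_w).\tag{2.9}
$$

Inserting $f_r$ and comparing with part 1 gives $\operatorname{Re}\mathsf G=g$. ∎

We can now justify (1.3). The difference $f$ of the functions $\theta$ with cutoffs $L'>L\ge4R$ vanishes for $|z-a|\le L$ and satisfies $|\nabla f|\le CR/|z-a|^2$. By (2.9), $\|Q(f)\Omega\|=O(R/L)$. For large $L$, the operator $Q(f)$ commutes with any given local operator. Hence $e^{\pm iQ(\theta)}$ converge strongly. The same argument shows that the center of the cutoff is irrelevant, so $U_{ba}=U_{ab}^*$ up to a scalar phase.

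## 3. Flux insertion

### 3.1 The automorphism $\gamma$

In [2, 11], flux is inserted by a phase that jumps across a half-line. We spread the phase over all directions, which makes the generator small far from the flux. We consider two configurations, each with a family of real lifts $\theta^z$.

- *Single vortex.* Here $S=\{0\}$, the phase is $\theta_0(z)=\arg z$, and $\theta_0^z(w)=\arg(w/z)$.
- *Vortex pair.* Here $S=\{a,b\}$, the phase $\theta$ is given by (1.3) with $L\ge4R$, and
$$
\theta^z(w)=\theta_0^{z-a}(w-a)-\theta_0^{z-b}(w-b)-(\vartheta-\theta)(w)+(\vartheta-\theta)(z).
$$

In both cases the lifts are uniformly bounded, and $\theta^z(w)\equiv\theta(w)-\theta(z)$ modulo $2\pi$. We write $\nabla\theta$ for the gradient of a local smooth branch, so that $|\nabla^j\theta|\le Cd^{-j}$ for $j=1,2$. On the disk $|w-z|\le d(z)/2$, the lift $\theta^z$ is smooth, has gradient $\nabla\theta$ and vanishes at $z$.

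Using neutrality, we obtain for bounded $t$

$$
h_z(t):=e^{itQ(\theta^z)}k_z(\theta^z)e^{-itQ(\theta^z)}=\nabla\theta(z)\cdot\mathsf p_z+\mathcal O_z(d^{-2}).\tag{3.1}
$$

For the pair, $\theta^z$ vanishes on the above disk when $|z-a|\ge4L$, so this interaction is summable in norm.

Let $V_t$ be the evolution generated by (3.1), and let $U=e^{iQ(\theta)}$. Since the charges are integers, $h_z(t+1)=Uh_z(t)U^*$. Hence $V_{t+1}=UV_tU^*V_1$, and $V_q^*U^q=(V_1^*U)^q$ for all $q\in\mathbb Z$. We define $\gamma(A)=U^*V_1AV_1^*U$. Then

$$
\gamma^q(A)=U^{-q}V_qAV_q^*U^q=V_{-q}^*U^{-q}AU^qV_{-q}.\tag{3.2}
$$

The automorphism in Section 1 is that of the single vortex. For the pair, $\omega\circ\gamma^q$ is always a vector state, given by

$$
\Psi=V_q^*U^q\Omega.\tag{3.3}
$$

### 3.2 Local structure, energy and charge

**Lemma 3.1.** *In either configuration, let $B=\mathcal O_z(1)$. Then $\omega(\gamma^q(B))=\omega(B)+O(d^{-\infty})$. If $B\Omega=0$ and $\Psi\in\mathcal H$ represents $\omega\circ\gamma^q$, then*

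$$
B\Psi=B^\sharp\Psi\quad\text{for some}\quad B^\sharp=\mathcal O_z(d^{-\infty}).\tag{3.4}
$$

*Proof.* Let $\tilde V_t$ and $\tilde h_w(t)$ be the evolution and the interaction in (2.5) for $f=\theta^z$. Define $\beta_z(B)=U^{-q}\tilde V_qB\tilde V_q^*U^q$. This is a flow of $\bar Q(\theta^z)$ followed by a global gauge rotation, so it preserves $\omega$.

If $|w-z|\le d(z)/8$, then $\theta^w-\theta^z$ is constant on the disk of radius $d(z)/4$ about $w$. For such $w$ we therefore have $h_w-\tilde h_w=\mathcal O_w(d(z)^{-\infty})$. Applying (2.2), and using (2.1) for the remaining $w$, we get

$$
\gamma^q(B)=\beta_z(B)+\mathcal O_z(d^{-\infty}).
$$

This proves the first claim. For the second, set $B^\sharp=B-\gamma^{-q}(\beta_z(B))$. Then $\|(B-B^\sharp)\Psi\|^2=\omega(\beta_z(B^*B))=0$. ∎

Let $E_z=\bar H_z-\omega(H_z)$, and define the bounded, even, self-adjoint operator $v=\sum_zE_z^\sharp$. Let $\hat Q$ be the generator of gauge rotations on $\mathcal H$, normalized by $\hat Q\Omega=0$. Its spectrum lies in $\mathbb Z$. The second part of the next lemma is Laughlin's argument; compare [2, 11].

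**Lemma 3.2.** *If $\Psi\in\mathcal H$ represents $\omega\circ\gamma^q$, then $H\Psi=v\Psi$. For the single vortex, also $\hat Q\Psi=-q\nu\Psi$.*

*Proof.* The vectors $A\Omega$ with all norms $\|A\|_{\{0\},N}$ finite form a dense subspace of the domain of $H$. This subspace is invariant under $e^{itH}$, hence is a core. Since $\sum_z[\tau_t(H_z),A]=[H,A]$ and $E_z\Omega=0$, we have $HA\Omega=\sum_zE_zA\Omega$. By (3.4),

$$
\langle HA\Omega,\Psi\rangle=\sum_z\langle A\Omega,E_z\Psi\rangle=\langle A\Omega,v\Psi\rangle,
$$

which proves the first claim.

Now consider the single vortex. The state $\omega\circ\gamma^q$ is gauge invariant, so by irreducibility $\Psi$ is an eigenvector of $\hat Q$. The argument above gives $\hat Q\Psi=\sum_z(\bar Q_z-\omega(Q_z))\Psi$, with absolute convergence. By Lemma 3.1, $\omega(\gamma^q(K(\chi_r)))=O(1/r)$. In view of (3.2), the eigenvalue is therefore

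$$
\lim_{r\to\infty}y_r(-q),\qquad y_r(t)=\omega(V_t^*Q(\chi_r)V_t).
$$

We have $y_r(0)=0$ and $y_r'(t)=i\sum_z\omega(V_t^*[Q(\chi_r),h_z(t)]V_t)$. By neutrality, each commutator is $\mathcal O_z(1/r)$. As in Lemma 3.1, we may replace $V_t$ by $\tilde V_t$ in the $z$-th term, at a cost $O(r^{-1}d^{-\infty})$. The factors $e^{\pm itQ(\theta_0^z)}$ then cancel, and the flow of $\bar Q(\theta_0^z)$ preserves $\omega$. By (2.6) and (2.8),

$$
y_r'(t)=i\sum_z\omega\big([K(\chi_r),k_z(\theta_0^z)]\big)+O(1/r)=-\frac\nu{2\pi}\int\nabla\chi_r\times\nabla\theta_0+O(1/r)=\nu+O(1/r).\qquad∎
$$

The following fact is due to Kapustin and Sopenko [11]. We include a proof for our choice of $\gamma$.

**Lemma 3.3.** *If $\omega$ is invertible, then every integer is trivial.*

*Proof.* Let $\alpha$ be a quasi-local evolution such that $(\omega\otimes\omega')\circ\alpha$ is a pure product state, with on-site projections $\Pi_z$. The operators $B_z=(\mathrm{id}\otimes\omega')(\alpha(1-\Pi_z))$ are $\mathcal O_z(1)$ and satisfy $\omega(B_z)=0$. By Lemma 3.1, $\sum_z\omega(\gamma(B_z))<\infty$.

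Thus, in the state $((\omega\circ\gamma)\otimes\omega')\circ\alpha$, the expected number of sites that differ from the product state is finite. This state is therefore normal with respect to the product state. Undoing $\alpha$ and restricting to the first system shows that $\omega\circ\gamma$ is normal with respect to $\omega$. Since it is pure, it is a vector state. ∎

### 3.3 Separation of the pair

Let $\omega_\pm=\omega\circ\gamma^{\pm q}$ for the single vortex. If $q$ is trivial, let $\Phi_\pm\in\mathcal H$ be unit vectors representing $\omega_\pm$. Otherwise set $\Phi_\pm=0$.

**Lemma 3.4.** *Let $\Psi$ be given by (3.3), and let $A,B\in\mathcal A$ have definite parity. As $R\to\infty$, uniformly in $L\ge4R$,*

$$
|\langle\Omega,A_aB_b\Psi\rangle|\to|\langle\Omega,A\Phi_+\rangle|\,|\langle\Omega,B\Phi_-\rangle|.
$$

*Proof.* Seen from $a$, the lifts of the pair converge pointwise to $\theta_0^z$. Seen from $b$, they converge to $-\theta_0^z$, and this change of sign reverses time in $V_t$. Thus, up to global gauge rotations, the automorphism $\gamma^q$ of the pair converges near $a$ and $b$ to the single-vortex automorphisms $\gamma^q$ and $\gamma^{-q}$. By clustering,

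$$
\langle\Psi,Y_aY_b'\Psi\rangle\to\omega_+(Y)\,\omega_-(Y')\qquad\text{for even }Y,Y'\in\mathcal A.\tag{3.5}
$$

Suppose first that $q$ is not trivial. By Kadison's theorem there is a self-adjoint $Y\in\mathcal A$ with $YA^*\Omega=A^*\Omega$ and $\omega_+(Y^2)=0$. Its even part has the same properties, so we may take $Y$ even. Then

$$
\langle\Omega,A_aB_b\Psi\rangle=\langle\Omega,A_aB_bY_a\Psi\rangle+o(1),
$$

and $\|Y_a\Psi\|\to0$ by (3.5).

Now let $q$ be trivial. By Lemma 3.2, $e^{itH}\Psi=u_t\Psi$, where $u_t=e^{itH}e^{-it(H-v)}\in\mathcal A$ solves $\partial_tu_t=i\tau_t(v)u_t$. Define $v_\pm$ and $u_t^\pm$ in the same way from $\Phi_\pm$.

The convergence of the lifts and the bound $E_z^\sharp=\mathcal O_z(d^{-\infty})$ give $v=(v_+)_a+(v_-)_b+o(1)$ in norm. Hence $u_t=(u_t^+)_a(u_t^-)_b+o(1)$ for each $t$. The projection onto $\Omega$ is $\int\varphi_0(t)e^{itH}dt$. By (3.5) and dominated convergence,

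$$
\begin{aligned}
|\langle\Omega,A_aB_b\Psi\rangle|^2&=\int\varphi_0(t)\,\langle\Psi,(A_aB_b)^*\tau_t(A_aB_b)u_t\Psi\rangle\,dt\\
&\to\int\varphi_0(t)\,\omega_+(A^*\tau_t(A)u_t^+)\,\omega_-(B^*\tau_t(B)u_t^-)\,dt\\
&=\int\varphi_0(t)\,\langle A\Phi_+,e^{itH}A\Phi_+\rangle\langle B\Phi_-,e^{itH}B\Phi_-\rangle\,dt.
\end{aligned}
$$

The operator $H\otimes1+1\otimes H$ has gap at least $\Delta$ above $\Omega\otimes\Omega$. The last integral is therefore $|\langle\Omega,A\Phi_+\rangle|^2|\langle\Omega,B\Phi_-\rangle|^2$. ∎

## 4. Exponential moments of slowly decaying interactions

Let $h_z(t)=\mathcal O_z(1/d)$, $0\le t\le1$, be any interaction with $\sum_z\max_t\|h_z(t)\|<\infty$. Let $V$ be its evolution at time $1$, and put

$$
Y_z=\int_0^1h_z(t)\,dt,\qquad\sigma^2=\operatorname{Var}\Big(\sum_zY_z\Big).
$$

Define $V^\rho$ and $\sigma_\rho^2$ in the same way, keeping only the terms with $d(z)<\rho$.

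**Proposition 4.1.** *Let $\Psi$ be a unit vector such that (3.4) holds for all even $B=\mathcal O_z(1)$ with $B\Omega=0$. For all integers $n\ge1$, all $\rho\ge2$ and all $A\in\mathcal A(S^{\rho/2})$,*

$$
e^{(\sigma^2-\sigma_\rho^2)/2}\,|\langle\Omega,AV\Psi\rangle|=\big(1+O(\rho^{-1})\big)|\langle\Omega,AV^\rho\Psi\rangle|+O(\|A\|\rho^{-n}).\tag{4.1}
$$

*The implied constants depend only on $n$, on the system, and on the constants in the $\mathcal O_z$ hypotheses.*

*Proof.* For $\mathbf s\in[0,1]^\Gamma$, let $V_{\mathbf s}$, $Y_{\mathbf s}=\sum_zs_zY_z$ and $\sigma_{\mathbf s}^2$ be associated with the interaction $s_zh_z$. Define

$$
\ell_{\mathbf s}(A)=e^{\sigma_{\mathbf s}^2/2}\langle\Omega,AV_{\mathbf s}\Psi\rangle.
$$

By (2.4), $\sigma_{\mathbf s}^2\le C\sum_{s_z\ne0}d^{-2}$. We can thus fix an integer $N$ such that

$$
e^{\sigma_{\mathbf s}^2/2}\le\rho^N\quad\text{whenever $\rho\ge2$ and $\mathbf s$ vanishes on }\{d\ge\rho\}.\tag{4.2}
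$$

Let $\mathcal M$ be the least constant such that $|\ell_{\mathbf s}(A)|\le\mathcal Mr^N\|A\|$ for all $\mathbf s$, all integers $r\ge1$ and all $A\in\mathcal A(S^r)$. It is finite because the interaction is summable, and

$$
|\ell_{\mathbf s}(A)|\le\mathcal M\|A\|_{S,N}.
$$

We first derive (4.1) with an error proportional to $\mathcal M$, and then use this estimate to bound $\mathcal M$. Let $A\in\mathcal A(S^{\rho/2})$ have norm $1$, let $d=d(z)\ge\rho$, and omit the subscript $\mathbf s$ on $V$ and $\ell$.

*Differential identity.* For $B=\mathcal O_z(\varepsilon)$, the bound (2.1) gives $\sum_ws_w[h_w(t),B]=\mathcal O_z(\varepsilon/d)$. Two applications of (2.2) with $\tilde h=0$ yield

$$
VBV^*=B+i[Y_{\mathbf s},B]+\mathcal O_z(\varepsilon d^{-2}).\tag{4.3}
$$

Similarly, $\partial_{s_z}V=iD_zV$, where

$$
D_z=\int_0^1V_{1,t}h_z(t)V_{1,t}^*\,dt=Y_z+\mathcal O_z(d^{-2})
$$

is self-adjoint. Therefore

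$$
\partial_{s_z}\ell(A)=i\ell(AD_z)+\operatorname{Re}\operatorname{Cov}(Y_z,Y_{\mathbf s})\,\ell(A).\tag{4.4}
$$

*Expansion of $\ell(AD_z)$.* For even $B=\mathcal O_z(\varepsilon)$ with $\varepsilon\le1$, put $\mathcal TB=B^--VB^-V^*$. By (4.3),

$$
\mathcal TB=\mathcal O_z(\varepsilon/d),\qquad\omega(\mathcal TB)=i\operatorname{Cov}(B,Y_{\mathbf s})+O(\varepsilon d^{-2}).\tag{4.5}
$$

In $\ell(AB)$, we move $B-B^-$ to the left and apply (2.3). We move $B^-$ to the right and apply (3.4). This gives the exact identity

$$
\ell(AB)=\omega(B)\ell(A)+\ell(A\,\mathcal TB)+\ell\big([A,B-B^-]+AV(B^-)^\sharp V^*\big).\tag{4.6}
$$

For any $B'=\mathcal O_z(\varepsilon')$ we have $\|AB'\|_{S,N}=O(d^N\varepsilon')$. Also, the support of $A$ is at distance at least $d/2$ from $z$, so $\|[A,B-B^-]\|_{S,N}=O(d^{-\infty})$. The last term in (4.6) is therefore $O(\mathcal Md^{-\infty})$.

Apply (4.6) successively to $D_z,\mathcal TD_z,\dots,\mathcal T^{N+n}D_z$. Since $\mathcal T^jD_z=\mathcal O_z(d^{-j-1})$, we obtain

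$$
\ell(AD_z)=c_z\ell(A)+O(\mathcal Md^{-n-2}),
$$

where, by (4.5),

$$
c_z=\sum_{j=0}^{N+n}\omega(\mathcal T^jD_z)=\omega(D_z)+i\operatorname{Cov}(Y_z,Y_{\mathbf s})+O(d^{-3}).
$$

The number $\omega(D_z)$ is real. After substitution in (4.4), the real parts of the covariances cancel, and we find

$$
\partial_{s_z}\ell(A)=\tilde c_z\ell(A)+O(\mathcal Md^{-n-2}),\qquad\operatorname{Re}\tilde c_z=O(d^{-3}).\tag{4.7}
$$

The $\tilde c_z$ are summable, because the interaction is.

*Integration.* For $0\le\lambda\le1$, let $\mathbf s(\lambda)$ be obtained from $\mathbf s$ by multiplying the coordinates with $d\ge\rho$ by $\lambda$. Summing (4.7) shows that $y(\lambda)=\ell_{\mathbf s(\lambda)}(A)$ satisfies $y'=c(\lambda)y+O(\mathcal M\rho^{-n})$, with $\operatorname{Re}c(\lambda)=O(1/\rho)$. Hence

$$
|\ell_{\mathbf s}(A)|=\big(1+O(\rho^{-1})\big)|\ell_{\mathbf s(0)}(A)|+O(\mathcal M\rho^{-n}).\tag{4.8}
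$$

*Bound on $\mathcal M$.* Given $A\in\mathcal A(S^r)$ of norm $1$, apply (4.8) with $n=1$ and $\rho=r_0r$, where $r_0\ge2$. By (4.2),

$$
|\ell_{\mathbf s}(A)|\le C(r_0r)^N+C\mathcal M/r_0,
$$

with $C$ independent of $r_0$. Thus $\mathcal M\le Cr_0^N+C\mathcal M/r_0$. Since $\mathcal M$ is finite, the choice $r_0=2C+2$ bounds it by a constant with the stated dependence. Finally, take $\mathbf s\equiv1$ in (4.8) and multiply by $e^{-\sigma_\rho^2/2}\le1$. ∎

## 5. Proof of Theorem 1.2

We apply Proposition 4.1 to the interaction $qh_z(qt)$, with $h_z$ given by (3.1), and to its truncations. By Lemma 2.2,

$$
\sigma_{\rho'}^2-\sigma_\rho^2=q^2\int_{\rho\le d<\rho'}\nabla\theta\cdot g\nabla\theta+O(1/\rho).\tag{5.1}
$$

**Construction of the amplitudes.** Let $V_\pm^\rho$ be the evolution at time $\pm q$ generated by the single-vortex terms with $|z|<\rho$. For local $A$ and $B$, put $\tilde B=e^{-iqQ(\theta_0)}B^*e^{iqQ(\theta_0)}$ and

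$$
F_\rho^+(A)=\rho^{q^2\eta/2}|\langle\Omega,AV_+^\rho\Phi_+\rangle|,\qquad F_\rho^-(B)=\rho^{q^2\eta/2}|\langle\Omega,\tilde BV_-^\rho\Phi_-\rangle|.
$$

These vanish if $q$ is not trivial. Otherwise, Lemma 3.1 allows us to apply Proposition 4.1 to $V_\pm^{\rho'}$ and $\Phi_\pm$. For the single vortex, the integral in (5.1) equals $\eta\log(\rho'/\rho)$. Taking $n$ large, we obtain

$$
F_{\rho'}^\pm(A)=\big(1+O(\rho^{-1})\big)F_\rho^\pm(A)+O(\|A\|\rho^{-1}),\qquad A\in\mathcal A(\{0\}^{\rho/2}),\tag{5.2}
$$

uniformly in $\rho'>\rho$. Fixing $\rho$ shows that $F_{\rho'}^\pm(A)$ is bounded, and (5.2) then shows that it is Cauchy. The limits $F^\pm$ are seminorms.

**Asymptotics for the correlator.** Let $A$ and $B$ be homogeneous. For each $a,b$, choose $L\ge R^2$ so large that replacing $U_{ab}$ by $U=e^{iQ(\theta)}$ changes the correlator by at most $e^{-R}$. By (3.3),

$$
\omega(A_aU^qB_b^*)=\big\langle\Omega,A_a(U^qB_b^*U^{-q})V_q\Psi\big\rangle.\tag{5.3}
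$$

Fix $\rho$ large enough that $A_a$ and $B_b$ are supported in $S^{\rho/2}$. The operator $U^qB_b^*U^{-q}$ has the same support as $B_b$. As $R\to\infty$, it equals $\tilde B_b+o(1)$ up to a scalar phase, since $B$ has a definite charge. Also, $V^\rho=(V_+^\rho)_a(V_-^\rho)_b+o(1)$.

The cutoff changes the integral in (5.1) by $O(R^2/L^2)$. Letting $\rho'\to\infty$ and using (A.1), we get

$$
e^{(\sigma^2-\sigma_\rho^2)/2}=(R/\rho)^{q^2\eta}\,e^{-\pi q^2\,\mathbf n\cdot g_0\mathbf n}\big(1+O(\rho^{-1})+o(1)\big).
$$

Apply Proposition 4.1 to (5.3) with $n\ge q^2\eta+1$, and then Lemma 3.4. The result is

$$
R^{q^2\eta}e^{-\pi q^2\,\mathbf n\cdot g_0\mathbf n}\big|\omega(A_aU_{ab}^qB_b^*)\big|=\big(1+O(\rho^{-1})\big)F_\rho^+(A)F_\rho^-(B)+O(\rho^{-1})+o(1),
$$

where $o(1)$ refers to $R\to\infty$ at fixed $\rho$. Since $\rho$ is arbitrarily large, the left-hand side converges to $F^+(A)F^-(B)$.

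This proves the theorem when $q$ is not trivial. From now on we assume that $q$ is trivial.

**The amplitudes do not vanish.** By Kadison's theorem there is a unitary $u\in\mathcal A$ with $u\Phi_+=\Omega$. Write $V=V_+^\rho$, and let $V'$ be generated by the terms with $\rho/4\le|z|<\rho$ only. Proposition 4.1, applied to $V'$ at radius $\rho/4$ with $A=1$ and $\Psi=\Omega$, gives

$$
|\omega(V')|\to2^{-q^2\eta}\qquad\text{as }\rho\to\infty.
$$

Moreover $\|[u,V']\|\to0$. Hence $|\langle\Omega,(uV'V^*)V\Phi_+\rangle|\to2^{-q^2\eta}$.

Let $h$ and $h'$ be the generators of $V$ and $V'$, with time rescaled to $[0,1]$. The unitary $T_t=V_{1,t}'V_{1,t}^*$ satisfies $T_1=1$, $T_0=V'V^*$ and

$$
\partial_tT_t=i\,V_{1,t}'\big(h(t)-h'(t)\big)V_{1,t}'^{\,*}\;T_t.
$$

Its generator is a sum of operators $\mathcal O_z(1)$ over $|z|<\rho/4$. Thus $V'V^*$, and hence $uV'V^*$, is within $o(1)$ of $\mathcal A(\{0\}^{\rho/2})$.

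For all large $\rho$, there is therefore an $A\in\mathcal A(\{0\}^{\rho/2})$ with $\|A\|\le2$ and $F_\rho^+(A)\ge2^{-q^2\eta-1}$. By (5.2), $F^+(A)>0$ once $\rho$ is large enough. Some homogeneous component of $A$ then also has positive seminorm. The same argument applies to $F^-$.

**Symmetry and charge.** Taking adjoints gives $|\omega(A_aU_{ab}^qB_b^*)|=|\omega(B_bU_{ba}^qA_a^*)|$. It follows that $F^+(A)F^-(B)=F^+(B)F^-(A)$. Hence $F^-=cF^+$ on homogeneous operators, for some $c>0$, and (1.4) holds with $F_q=\sqrt c\,F^+$.

By Lemma 3.2, $\Phi_+$ has charge $-q\nu$, which is therefore an integer. Since $V_+^\rho$ is neutral, $F_\rho^+(A)=0$ for every homogeneous $A$ whose charge differs from $q\nu$. ∎

## 6. Proof of Theorem 1.5

**Lower bound.** Choose a homogeneous $A\in\mathcal A(\{0\}^r)$ with $F_q(A)>0$, and let $X=\{a,b\}^r$. Let $\Lambda\supset X$ contain the support of $\theta$, and factor $U=e^{iQ(\theta)}$ as $U_XU_{\Lambda\setminus X}$.

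The operator $Y=A_aU_X^qA_b^*$ is a linear combination of boundedly many matrix units $|\xi'\rangle\langle\xi|$, with bounded coefficients. Each of them moves charge $q\nu$ from the disk about $b$ to the disk about $a$. Let $\Pi_\zeta$ be the projection onto a configuration $\zeta$ on $\Lambda\setminus X$. Since $U_{\Lambda\setminus X}$ is diagonal, and by Cauchy–Schwarz,

$$
|\omega(A_aU^qA_b^*)|\le\sum_\zeta|\omega(Y\Pi_\zeta)|,\qquad\big|\omega(|\xi'\rangle\langle\xi|\,\Pi_\zeta)\big|\le\sqrt{\mu(\xi\zeta)\mu(\xi'\zeta)}.\tag{6.1}
$$

Letting $\Lambda\uparrow\Gamma$ and then $L\to\infty$ gives $|\omega(A_aU_{ab}^qA_b^*)|\le C\,C_{q\nu,r}(a,b)$. Part 2 follows from Theorem 1.2.

**Linear statistics on separated scales.** For the upper bound we use logarithmic test functions, in the spirit of McBryan and Spencer [14]. Note that $\eta\ge|\nu|/2>0$. Fix $M\ge2$ and $0<\varepsilon<1/2$. Choose a smooth radial $f$, equal to $1$ on $|z|\le1$ and to $0$ on $|z|\ge M$, such that

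$$
0<\kappa:=\int\nabla f\cdot g\nabla f\le\frac{(1+\varepsilon)\eta}{\log M}.
$$

Put $r_j=R^\varepsilon(2M)^j$ for $1\le j\le J$, where $J$ is maximal with $Mr_J\le R/4$. Then $J\sim(1-\varepsilon)\log R/\log(2M)$.

Let $f_1,\dots,f_{2J}$ be the functions $f((\cdot-a)/r_j)$ and $-f((\cdot-b)/r_j)$. We regard $Z_i=Q(f_i)$ as random variables under $\mu$. For large $R$, and any pair $\xi,\xi'$ in the definition of $C_{p,r}$,

$$
Z_i(\xi'\zeta)=Z_i(\xi\zeta)+p.\tag{6.2}
$$

**Lemma 6.1.** *As $R\to\infty$, uniformly in $i$ and for $t,t_1,\dots,t_{2J}$ in a bounded interval,*

$$
\mathbb Ee^{itZ_i}=e^{-\kappa t^2/2}+O(R^{-\varepsilon}),\qquad\mathbb E\prod_{j=1}^{2J}e^{it_jZ_j}=\prod_{j=1}^{2J}\mathbb Ee^{it_jZ_j}+O(R^{-\infty}).
$$

*Proof.* Let $r'\ge R^\varepsilon$ be the scale of $f_i$. Put $W=e^{itZ_i}$ and $\mathcal TB=B^--WB^-W^*$. By (2.3),

$$
\omega(BW)=\omega(B)\omega(W)+\omega((\mathcal TB)W).
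$$

For even neutral $B=\mathcal O_z(\delta)$, we have $\mathcal TB=\mathcal O_z(\delta/r')$ and $\omega(\mathcal TB)=it\operatorname{Cov}(B,Z_i)+O(\delta/r'^2)$. Apply the identity twice to each $k_z(f_i)$. These operators have mean zero, and their sizes sum to $O(r')$. With (2.6), we get

$$
\partial_t\omega(W)=i\omega(K(f_i)W)=-t\operatorname{Var}(Z_i)\,\omega(W)+O(1/r').
$$

The first claim now follows from Lemma 2.2.

Let $f'$ be any partial sum of the functions $t_jf_j$. Then $K(f')$ is within $O(R^{-\infty})$ of an even self-adjoint operator supported within distance $R^\varepsilon/4$ of $\operatorname{supp}\nabla f'$. By (2.5), $e^{\pm iQ(f')}\Omega$ is obtained from $\Omega$, up to $O(R^{-\infty})$, by an even unitary with this support.

The supports of the $\nabla f_j$ are at mutual distance at least $R^\varepsilon$, and they contain $O(R^2)$ sites. Hence the second bound in (2.4) factorizes

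$$
\Big\langle e^{-it_1Z_1}\Omega,\ \prod_{j\ge2}e^{it_jZ_j}\Omega\Big\rangle
$$

up to $O(R^{-\infty})$. Repeating this $O(\log R)$ times proves the second claim. ∎

**Upper bound.** Let $\mathcal N$ be a centered Gaussian variable of variance $\kappa$. For $G(x)=e^{-px/(2\kappa)}$,

$$
\mathbb E[G(\mathcal N)]\;\mathbb E[1/G(\mathcal N-p)]=e^{-p^2/(4\kappa)}.
$$

Replace $x$ in the definition of $G$ by a periodic triangular wave that equals $x$ on a long interval about $0$. By dominated convergence, the product changes arbitrarily little. Next, approximate $G$ and $1/G(\cdot-p)$ uniformly from above. We obtain positive trigonometric polynomials $G_1,G_2$, independent of $R$, such that

$$
G_1(x)G_2(x+p)\ge1,\qquad\mathbb EG_1(\mathcal N)\,\mathbb EG_2(\mathcal N)\le2e^{-p^2/(4\kappa)}.
$$

By (6.2) and Cauchy–Schwarz,

$$
\mathcal B(\xi,\xi')^2\le\mathbb E\prod_{i=1}^{2J}G_1(Z_i)\ \mathbb E\prod_{i=1}^{2J}G_2(Z_i).
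$$

When the products are expanded into exponentials, the absolute values of the coefficients sum to at most $C^J$, which is polynomial in $R$. Lemma 6.1 therefore gives $C_{p,r}(a,b)\le(3e^{-p^2/(4\kappa)})^J+O(R^{-\infty})$ for large $R$. Thus

$$
\limsup_{R\to\infty}\frac{\log C_{p,r}(a,b)}{\log R}\le\frac{1-\varepsilon}{\log(2M)}\Big(\log3-\frac{p^2\log M}{4(1+\varepsilon)\eta}\Big).
$$

Letting $M\to\infty$ and $\varepsilon\to0$ proves part 1. ∎

**Proof of Corollary 1.6.** An area-preserving linear map $T$ of the sites replaces $g$ by $TgT^{\mathsf T}$. It leaves $\mu$ unchanged and changes distances by bounded factors. We may therefore assume that $\eta=\eta_*$. The upper bound is then part 1 of Theorem 1.5 with $p=1$.

For the lower bound, we use (6.1) with $q=1$. Measuring occupation numbers preserves the class of gauge-invariant quasi-free states, see [23]. Hence Wick's rule holds for the state $\omega(\,\cdot\,\Pi_\zeta)/\mu(\zeta)$ on $\mathcal A(X)$ whenever $\mu(\zeta)>0$. Since $\nu\ne0$, every nonzero pairing of a monomial of $Y$ contains a contraction between the two disks. It follows that

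$$
|\omega(Y\Pi_\zeta)|\le C\sum_{|x-a|\le r,\ |y-b|\le r}|\omega(c_x^*c_y\Pi_\zeta)|.
$$

Refine $\zeta$ to a configuration on $\Lambda\setminus\{x,y\}$, apply the second inequality in (6.1), and let $\Lambda\uparrow\Gamma$ and $L\to\infty$. This gives $|\omega(A_aU_{ab}A_b^*)|\le C\max_{x,y}C(x,y)$, and Corollary 1.3 completes the proof. ∎

## Appendix A. The Dirichlet integral of a vortex pair

We show that, for $S=\{a,b\}$ and fixed $\rho$,

$$
\int_{d\ge\rho}\nabla\vartheta\cdot g\nabla\vartheta=2\eta\log\frac R\rho-2\pi\,\mathbf n\cdot g_0\mathbf n+o(1)\qquad\text{as }R\to\infty.\tag{A.1}
$$

In complex notation, $\partial_1\vartheta-i\partial_2\vartheta=-i\mathsf h$, where $\mathsf h(z)=\frac1{z-a}-\frac1{z-b}$. Green's formula for $\log\big|\frac{z-a}{z-b}\big|$ gives $\int_{d\ge\rho}|\mathsf h|^2=4\pi\log(R/\rho)+o(1)$. This accounts for the scalar part of $g$.

To integrate $\mathsf h^2$, expand the square on a large disk. The terms $(z-a)^{-2}$ and $(z-b)^{-2}$ contribute $o(1)$ by angular cancellation. Since $\int_{|z|<T}(z-a)^{-1}d^2z=-\pi\bar a$ for $T>|a|$, the cross term gives

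$$
\int_{d\ge\rho}\mathsf h^2=2\pi\,\frac{\bar a-\bar b}{a-b}+o(1)=2\pi\,\bar{\mathbf n}^2+o(1).
$$

A traceless quadratic form can be written as $\mathbf u\cdot g_0\mathbf u=\operatorname{Re}(c\,\bar{\mathbf u}^2)$ for some $c\in\mathbb C$. Its contribution is therefore $-2\pi\,\mathbf n\cdot g_0\mathbf n+o(1)$, which proves (A.1).
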